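\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\mC}{\mathbb C}
\newcommand{\mD}{\mathbb D}
\newcommand{\mP}{\mathbb P}
\newcommand{\mQ}{\mathbb Q}
\newcommand{\mR}{\mathbb R}
\newcommand{\mZ}{\mathbb Z}
\newcommand{\mA}{\mathbb A}
\newcommand{\sA}{\mathcal A}
\newcommand{\sD}{\mathcal D}
\newcommand{\sF}{\mathcal F}
\newcommand{\sI}{\mathcal I}
\newcommand{\sO}{\mathcal O}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
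\DeclareMathOperator{\Stab}{Stab}

\title{Derived categories of K3 surfaces inside Fano varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the derived category of a complex projective K3 surface embeds
into that of a smooth Fano variety whenever the Picard lattice of the surface
lies outside a finite list. The Picard number and the degree are arbitrary,
and the list contains no lattice of rank one. Up to these finitely many
lattices, this answers Bondal's Fano visitor question for K3 surfaces.
\end{abstract}

\maketitle

\section{{\bf Introduction}}

All varieties are defined over $\mC$. The letter $S$ always stands for a
projective K3 surface, and $\sD^b(X)$ for the bounded derived category of
coherent sheaves on a variety $X$.

\subsection{Background and motivation}

The derived category of a rationally connected variety may contain that of a
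surface with numerically trivial canonical class. Hosono and Takagi \cite{HT}
gave an example of this when they proved a conjecture of Ingalls and Kuznetsov
\cite{IK}: the category of a Reye congruence, which is an Enriques surface,
lies in the category of a resolved Artin--Mumford double solid. Kuznetsov
\cite{Ku} later embedded the category of a general Enriques surface into that
of a smooth Fano variety.

How common is this phenomenon? A smooth projective variety $X$ is called a
{\it Fano visitor} if there is a fully faithful exact functor
$\sD^b(X)\to\sD^b(Y)$ with $Y$ a smooth Fano variety, and $Y$ is then called a
{\it Fano host} of $X$. In 2011 Bondal asked whether every $X$ is a Fano
visitor (see \cite{BBF,KKLL}). The answer is positive for complete
intersections \cite{KKLL}, for curves \cite{FK,Na}, and for symmetric powers
and Jacobians of curves \cite{LM}.

K3 surfaces are a central test case. They come in infinitely many polarized
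families, so the explicit models available in low degree (cf.~\cite{KL})
cannot suffice. The best result known to us is due to Aravena \cite{Ar}: a K3
surface of Picard number one and genus $g\not\equiv 3 \pmod 4$ is a Fano
visitor. For $g\equiv 3\pmod 4$, that construction ends with a variety whose
anticanonical class is only nef and big.

\subsection{The main result}

We remove the restriction on the genus and the restriction on the Picard
number.

\begin{thm}\label{thm:main}
Let $S$ be a projective K3 surface, and let $d$ be the smallest positive value
of $C^2$ for $C\in\Pic S$.
\begin{enumerate}[$(1)$]
\item If $d\geq 4$, or if $S$ has an ample class of square $2$, then $S$ is a
Fano visitor. For $d\geq 10$ there is a rational Fano host, of dimension $d/2$
if $d\equiv 4\pmod 8$ and of dimension $d/2+1$ otherwise.
\item Up to isometry, only finitely many lattices occur as Picard lattices of
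K3 surfaces not covered by $(1)$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:main}
The following are Fano visitors$:$
\begin{enumerate}[$(1)$]
\item every projective K3 surface without smooth rational curves, and in
particular every projective K3 surface of Picard number one$;$
\item every projective K3 surface of Picard number two whose Picard lattice is
neither the hyperbolic plane $U$ nor $\langle 2\rangle\oplus\langle-2\rangle;$
\item all but finitely many K3 surfaces of Picard number twenty.
\end{enumerate}
\end{cor}

The list in Theorem \ref{thm:main} (2) is not empty, as it contains the two
lattices just named. Our method does not decide whether the corresponding
surfaces are Fano visitors, and it does not settle Bondal's question for
arbitrary varieties.

\subsection{Skew forms and projection from a point}

We polarize $S$ by a class $L$ of the minimal square $d=2g-2$. This choice is
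what gives control in arbitrary Picard number. It forces the strictly
semistable complexes that we meet to have just two stable factors.

The host is a moduli space of Bridgeland stable complexes $F$ on $S$, of rank
zero and determinant $L$, which admit a nonzero skew form
\[
\varphi\colon F\longrightarrow \mD F:=R\mathcal Hom(F,L)[1].
\]
If $d\not\equiv4\pmod 8$, we choose the Chern character of $F$ so that
$\varphi$ is an isomorphism. As the stability condition varies, the moduli
space changes from $\mP^g$ to its blow-up along $S$, and then by standard flips
to a Fano variety.

If $d\equiv4\pmod8$, the stability condition corresponding to the anticanonical
class lies on a wall, and this procedure fails. We then change the Chern
character by the class of a point. The form $\varphi$ acquires the cokernel
$\sO_x^{\oplus2}$ for some $x\in S$, and we fix $x$. The sequence of moduli
spaces now starts from the projection of $S$ from $x$ into $\mP^{g-1}$, and the
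anticanonical class avoids all walls. These spaces are not given as fixed loci
of involutions, so their smoothness needs a new argument. We obtain it by
showing that Mukai's symplectic form has rank at most two on their Zariski
tangent spaces (Proposition \ref{prop:isotropic}). Applied to polystable
complexes, the same estimate determines the flips.

\subsection{Comparison with earlier work}

The model for such chains of flips is Thaddeus' work on curves \cite{Th}.
Arcara and Bertram \cite{AB} began the analogous theory for K3 surfaces, and
Martinez \cite{Ma} treated Veronese surfaces. In Picard number one, Flapan,
Macr\`i, O'Grady and Sacc\`a \cite{FMOS} followed the fixed locus of the duality
through wall-crossing. Aravena \cite{Ar} computed the resulting flips by means
of derived symmetric squares and located the Fano or weak Fano model. When
$\Pic S=\mZ L$ and $d\not\equiv 4\pmod 8$, our construction recovers
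Aravena's. The new ingredients here are the use of a class of minimal square,
the degenerate skew forms, and the tangent space estimate.

In low degree we use the simplest case of the Cayley trick of \cite{KKLL}. The
finiteness statement is close in spirit to the finiteness of idoneal genera
\cite{BSV}, which also rests on a mass formula.

\subsection{Plan of the paper}

Section \ref{sec:general} lists the general theorems that we use. Section
\ref{sec:minimal} introduces $L$ and treats $d\leq 8$. In Section
\ref{sec:forms} we study stable complexes and their skew forms, and in Section
\ref{sec:flips} we describe the wall-crossing. Theorem \ref{thm:main} (1) is
proved in Section \ref{sec:proof}. Theorem \ref{thm:main} (2) and Corollary
\ref{cor:main} are proved in Appendix \ref{app}.

\begin{conv}
We use the same letter for a line bundle and its class. Tensor products and
pull-backs of complexes are derived. For a complex $G$, we write $\wedge^2G$ for
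the direct summand of $G\otimes G$ on which the transposition, taken with the
Koszul sign rule, acts by $-1$. The space $\mP(V)$ parameterizes lines in $V$.
Universal families, and the vector bundles made from them, may be twisted, so
projective bundles are only required to be \'etale locally trivial. The
{\it stable factors} of an object are the Jordan--H\"older factors of its
Harder--Narasimhan factors.
\end{conv}

\section{{\bf General results}}\label{sec:general}

Let $Y_+$ and $Y_-$ be smooth projective varieties containing a
$\mP^{k_+-1}$-bundle and a $\mP^{k_--1}$-bundle, respectively, over a smooth
projective variety $\Sigma$. Suppose that the blow-ups of $Y_+$ and $Y_-$ along
these bundles coincide, and that the exceptional divisor is the fiber product
of the two bundles over $\Sigma$. We then call $Y_+\dashrightarrow Y_-$ a
{\it standard flip of type $(k_+,k_-)$}. The normal bundle of the center in
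$Y_\pm$ restricts to $\sO(-1)^{\oplus k_\mp}$ on each fiber. We allow $k_+=1$,
in which case $Y_-$ is the blow-up of $Y_+$ along $\Sigma$. We also allow
$\Sigma$ to be disconnected, with a type depending on the component.

\begin{thm}\label{thm:BO}
If $k_+\leq k_-$ on each component of $\Sigma$, then there is a fully faithful
functor $\sD^b(Y_+)\to\sD^b(Y_-)$. If $k_+=1$ and $k_-\geq2$, then there is also
a fully faithful functor $\sD^b(\Sigma)\to\sD^b(Y_-)$.
\end{thm}

\begin{proof}
See \cite[Thm.~3.6]{BO}, \cite{BFR} and \cite{Or}. For bundles which are only
\'etale locally trivial, the same argument applies with twisted sheaves on
$\Sigma$. It is written out in \cite[\S5]{Ar}.
\end{proof}

Let $\Stab^\dagger(S)$ be Bridgeland's component of the space of stability
conditions \cite{Br}.

\begin{thm}\label{thm:BM}
Let $\sigma\in\Stab^\dagger(S)$ have central charge $Z$, and let $w$ be a Mukai
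vector.
\begin{enumerate}[$(1)$]
\item If a $\sigma$-stable object of class $w$ exists, then $w^2\geq-2$.
Stability is an open condition in families. For $\sigma'$ close to $\sigma$ and
objects of class $w$, $\sigma$-stability implies $\sigma'$-stability, and
$\sigma'$-semistability implies $\sigma$-semistability.
\item If $w$ is primitive and $\sigma$ is generic, then the moduli space of
$\sigma$-stable objects of class $w$ is smooth and projective of dimension
$w^2+2$.
\item A real linear function $\kappa$ on Mukai vectors with $\kappa(w)=0$
defines a determinant class $\ell(\kappa)$ in $\Pic\otimes\mR$ of each moduli
space of stable objects of class $w$. These classes agree on common open
subsets of the moduli spaces. The degree of $\ell(\kappa)$ on a smooth
projective curve carrying a family $\sF$ is the value of $\kappa$ on the class
of $R\mathrm{pr}_{S*}\sF$. In the situation of $(2)$, $\ell(\kappa)$ is ample for
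$\kappa=\mathrm{Im}\,(-Z(\cdot)/Z(w))$.
\end{enumerate}
\end{thm}

\begin{proof}
See \cite[\S9]{Br}, \cite{To} and \cite[Thm.~1.3, \S4, \S6]{BM1}.
\end{proof}

Let $W$ be a finite-dimensional vector space, and let $R=\mC\oplus W^*$ with
$(W^*)^2=0$. A perfect complex $G_R$ on $S\times\mathrm{Spec}\,R$ with closed
fiber $G$ has a Kodaira--Spencer map $W\to\Ext^1(G,G)$, $\xi\mapsto\xi_G$. We
define an alternating form on $W$ by
\[
\gamma(G_R)(\xi,\eta):=\tr(\xi_G\circ\eta_G)\in H^2(S,\sO_S)\simeq\mC .
\]

\begin{lem}\label{lem:trace}
The form $\gamma$ is additive on exact triangles. It is unchanged by taking the
derived dual and by tensoring with a line bundle from $S$.
\end{lem}

\begin{proof}
Up to a nonzero constant, $\gamma(G_R)$ is the component in
$H^2(\sO_S)\otimes\wedge^2W^*$ of $\ch_2(G_R)$, defined as a trace of the square
of the Atiyah class. The assertions are therefore standard properties of this
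Chern character \cite[Ch.~V]{Il}.
\end{proof}

\section{{\bf Divisors of minimal square}}\label{sec:minimal}

\subsection{The polarization}

Suppose that $d\geq4$. After a change of sign and reflections in $(-2)$-curves,
a class of square $d$ becomes nef. We fix such a nef class $L$. It is primitive.
It is also ample, since a $(-2)$-curve $C$ with $L\cdot C=0$ would give
$0<(L-C)^2<d$. The Hodge index theorem and the minimality of $d$ give the
following property:
\begin{equation}\label{eq:min}
C\in\Pic S,\quad 0<C\cdot L\leq d,\quad C\neq L\quad\Longrightarrow\quad C^2\leq0.
\end{equation}

\subsection{Surfaces of low degree}

\begin{prop}\label{prop:low}
If $d\in\{4,6,8\}$, or if $S$ has an ample class of square $2$, then $S$ is a
Fano visitor.
\end{prop}

\begin{proof}
We use Saint-Donat's description of projective models \cite{SD}. An ample class
of square $2$ presents $S$ as a double plane branched along a smooth sextic.

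Let $d\in\{4,6,8\}$. An elliptic curve $E\subset S$ satisfies
$E\cdot L\geq d/2$, because $(L-E)^2=d-2E\cdot L$ cannot be positive. Hence $L$
is base point free. It is not hyperelliptic if $d\geq6$, and not trigonal if
$d=8$. So $S$ is a complete intersection of type $(4)$, $(2,3)$ or $(2,2,2)$,
or else $d=4$ and $S$ is a complete intersection of type $(2,4)$ in
$\mP(1^4,2)$ which doubly covers a quadric surface. In the last case the quadric
and the branch curve are smooth, since $S$ is.

In each case we add two variables of weight one and extend the equations in a
general way. This gives a fourfold $X$ with $-K_X=2H$, where $H$ is ample and
$S$ is the intersection of two members of $|H|$. The fourfold is smooth along
$S$ because $S$ is smooth, and smooth elsewhere by Bertini's theorem. Let $Y$ be
the blow-up of $X$ along $S$, with exceptional divisor $\Delta$. Then
$Y\subset X\times\mP^1$, and $-K_Y=H+(H-\Delta)$ is the restriction of an ample
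class. We conclude by Theorem \ref{thm:BO}.
\end{proof}

\section{{\bf Stable complexes and skew forms}}\label{sec:forms}

From here to the end of Section \ref{sec:proof} we assume $d\geq10$, and we set
\[
g:=\frac d2+1,\qquad
e:=\begin{cases}1&\text{if } d\equiv4\pmod 8,\\ 0&\text{otherwise,}\end{cases}
\qquad y_*:=\frac{2-e}{4}.
\]
Note that $d\geq12$ if $e=1$.

\subsection{A path of stability conditions}

By the {\it class} of $G\in\sD^b(S)$ we mean the twisted Mukai vector
\[
w(G)=(r,c,s):=\ch(G)\exp(-L/2)\sqrt{\mathrm{td}_S}.
\]
The Mukai pairing is $(w,w')=c\cdot c'-rs'-r's$. The integrality of the usual
Mukai vector reads
\begin{equation}\label{eq:int}
c+\frac r2L\in\Pic S,\qquad s+\frac{c\cdot L}{2}+\frac{rd}{8}\in\mZ .
\end{equation}
In particular $c\cdot L\in\mZ$. For a real number $y\geq y_*$ we put
\[
t:=\frac{c\cdot L}{d},\qquad \rho=\rho_y:=ry-s,\qquad
Z_y:=\rho+\sqrt{-1}\,\sqrt{2dy}\;t .
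\]
This is the central charge of \cite[\S6]{Br} for $\beta=L/2$ and
$\omega=\sqrt{2y/d}\,L$. Let $\sA$ be the corresponding heart. Its objects have
cohomology only in degrees $-1$ and $0$. The sheaf $H^{-1}$ is torsion free and
its slope Harder--Narasimhan factors have $t\leq0$, while those of $H^0$ modulo
torsion have $t>0$.

\begin{lem}\label{lem:sigma}
For $y\geq y_*$, the pair $\sigma_y:=(Z_y,\sA)$ belongs to $\Stab^\dagger(S)$.
Moreover, let $T\in\sA$ satisfy $t(T)=0$. Then $r(T)\leq0$, with equality only if
$T$ is a sheaf of finite length. If $e=1$, then also $s(T)\geq0$.
\end{lem}

\begin{proof}
Consider a class with $r>0$, $t=0$ and $w^2\geq-2$. Then $c^2\leq0$ and
$s\leq(c^2+2)/(2r)$. If $r=1$, then (\ref{eq:min}) applied to $c+L/2$ gives
$c^2\leq-d/4$, so $s<0$. If $r\geq2$, then $s\leq1/r$. For $e=1$ this improves to
$s\leq 0$, because $s\in r/2+\mZ$ by (\ref{eq:int}). In all cases $ry-s>0$, so
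the first assertion follows from \cite[Lem.~6.2, \S11]{Br}.

If $t(T)=0$, then $H^0(T)$ has finite length and $H^{-1}(T)$ is an iterated
extension of slope stable sheaves with $t=0$. The remaining assertions follow
from the bounds above.
\end{proof}

Stability will refer to $\sigma_y$ unless stated otherwise, and semistable
objects are taken in $\sA$. The duality $\mD=R\mathcal Hom(-,L)[1]$ acts on
classes by $(r,c,s)\mapsto(-r,c,-s)$. It sends (semi)stable objects of phase
$\theta\in(0,1)$ to (semi)stable objects of phase $1-\theta$ (see
\cite[Prop.~2.11]{BM2} and \cite{Ma}).

\subsection{Stable factors}

\begin{lem}\label{lem:num}
Let $G$ be a stable object with $0<t<1$ and $r\rho\leq e|r|$.
\begin{enumerate}[$(1)$]
\item If $r$ is odd, then $t\geq1/2$, with equality only if $c=L/2$.
\item If $r$ is even, then $t\geq\frac12+\frac{c^2}{2d}\geq\frac13$, and
$t>\frac13$ if $e=0$. Neither $c$ nor $L-c$ is divisible by $2$ in $\Pic S$.
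\item Suppose that $r<0$, and that $\rho>0$ or $\rho=e=0$. Then $r$ is odd.
\end{enumerate}
\end{lem}

\begin{proof}
The inequality $w(G)^2\geq-2$ gives
\begin{equation}\label{eq:bog}
c^2\geq2r^2y-2r\rho-2\geq
\begin{cases} r^2-2&\text{if } e=0,\\
\frac12(|r|-2)^2-4&\text{if } e=1.\end{cases}
\end{equation}

(1) The class $C=c+L/2$ is integral, and $C^2=c^2+c\cdot L+d/4$. This is at
least $-1+1+5/2$ if $e=0$, and at least $-7/2+1+3$ if $e=1$. So $C^2>0$. Since
$C\cdot L=(t+1/2)d$, the claim follows from (\ref{eq:min}).

(2) Here $c$ is integral, so $c^2\leq0$ and $(L-c)^2\leq0$ by (\ref{eq:min}).
The second inequality is the first bound on $t$, and the other bounds follow
from (\ref{eq:bog}). If $c=2C$, then $8$ divides $c^2$, so $c^2=0$ and
$(L-C)^2=(1-t)d$. If $L-c=2C$, then $(L-C)^2=(d+2td+c^2)/4$. Both numbers lie
strictly between $0$ and $d$, which is impossible.

(3) If $r$ were even, the first inequality of (\ref{eq:bog}) would give $c^2>0$,
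contradicting (\ref{eq:min}).
\end{proof}

We shall study objects of the primitive class
\[
v:=(0,L,-e).
\]
It satisfies $v^2=d$, $t(v)=1$ and $\rho(v)=e$.

\begin{lem}\label{lem:walls}
A strictly semistable object of class $v$ has exactly two stable factors, and
one of the following holds$:$
\begin{enumerate}
\item[{\rm(I)}] the factors are $Q$ and $A$, where
\[
w(Q)=(r,L/2,s),\qquad w(A)=(-r,L/2,-s-e),
\]
$r$ is odd and positive, and $s=ry-e/2;$
\item[{\rm(II)}] $e=0$ and both factors have rank zero.
\end{enumerate}
Case {\rm(I)} occurs for only finitely many $y\geq y_*$, and not for $y=y_*$.
\end{lem}

\begin{proof}
Each factor has $\rho=et$, so Lemma \ref{lem:num} applies. Suppose that some
factor has nonzero rank. Then some factor has negative rank, which must be odd.
As the total rank is zero, there is a second factor of odd rank. By Lemma
\ref{lem:num} (1) we are in case (I).

Suppose that all ranks vanish. If $e=0$, there are two factors by Lemma
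\ref{lem:num} (2). If $e=1$, each factor has $s=-t$, and (\ref{eq:int}) forces
$t=1/2$. Then $c\cdot L=d/2$ is even and $s$ is an integer, a contradiction.

In case (I), the inequality $w(A)^2\geq-2$ and (\ref{eq:int}) give
\begin{equation}\label{eq:wallbound}
2r^2y+re\leq\frac d4+2,\qquad ry-\frac e2+\frac{(r+2)d}{8}\in\mZ .
\end{equation}
This proves the finiteness. Let $y=y_*$. If $e=0$, the second condition forces
$d\equiv4\pmod8$. If $e=1$, it forces $r/4\in\mZ$. Both are false.
\end{proof}

\begin{defn}
A number $y\geq y_*$ is a {\it wall} if case (I) occurs for $\sigma_y$.
\end{defn}

The next lemma will identify the factors on the first two walls.

\begin{lem}\label{lem:ideal}
Let $n\geq0$ be an integer such that $s:=1+d/8-n$ is positive, and let
$y\geq\max(y_*,s-e/2)$. The semistable objects of class $(1,L/2,s)$ are the
sheaves $\sI_\xi\otimes L$, where $\xi\subset S$ is a subscheme of length $n$.
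All of them are stable.
\end{lem}

\begin{proof}
By the description of the large volume limit \cite[Prop.~14.2]{Br}, it suffices
to exclude a strictly semistable object $G$ of this class for each $y$ in the
given range. All factors of $G$ would have $0<t<1/2$, and
$\rho(G)=y-s\geq-e/2$.

If $\rho(G)\leq0$, then Lemma \ref{lem:num} applies to all factors. One of them
has odd rank, which contradicts part (1) of that lemma.

If $\rho(G)>0$, take a factor with $r\leq0$. Lemma \ref{lem:num} applies to it
and gives $r=0$. Then $c^2\geq-2$, and part (2) forces $c^2=-2$ and
$c\cdot L=d/2-1$. So there is just one other factor $G'$. Its class is
$(1,L/2-c,s')$ with $s'=y-\rho(G')>y-\rho(G)=s>0$. We get
$w(G')^2=-d/4-1-2s'<-2$, a contradiction.
\end{proof}

\subsection{Skew forms}

\begin{defn}
A {\it skew form} on $G\in\sD^b(S)$ is an element of the subspace
\[
\Hom(\wedge^2G,L[1])\subset\Hom(G\otimes G,L[1])=\Hom(G,\mD G).
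\]
\end{defn}

Over a local ring, let $G$ be a complex $E_1\xrightarrow{\delta}E_0$ of free
modules in degrees $-1,0$. A skew form on $G$ is then represented by a pairing
$b\colon E_1\otimes E_0\to\sO$ such that $b(u,\delta u')$ is alternating in
$u,u'\in E_1$.

\begin{lem}\label{lem:parity}
Suppose that $G\in\sA$ has a skew form which is an isomorphism outside a finite
set. Then $c_1(G)$ or $L-c_1(G)$ is divisible by $2$ in $\Pic S$.
\end{lem}

\begin{proof}
At the generic point of a curve, represent $G$ by a minimal free complex. Then
$b$ is perfect, so $\delta$ is given by an alternating matrix over a discrete
valuation ring. Hence the torsion of $H^0(G)$ has even length there. Let $H$ be
$H^0(G)$ modulo torsion. Outside a finite set we have
$H^{-1}(G)\simeq H^*\otimes L$. Therefore $c_1(G)\equiv(\mathrm{rank}\,H)L$
modulo $2$.
\end{proof}

\begin{lem}\label{lem:cone}
Let $e=1$. Let $F$ be semistable of class $v$, and let $\varphi$ be a skew form
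on $F$ which is injective in $\sA$. Let $(F_R,\varphi_R)$ be a deformation of
$(F,\varphi)$ over a local Artin $\mC$-algebra $R$, possibly $R=\mC$. Then the
cone of $\varphi_R$ is $\sO_\Gamma^{\oplus2}$, where $\Gamma$ is the graph of a
morphism $\mathrm{Spec}\,R\to S$.
\end{lem}

\begin{proof}
The cokernel of $\varphi$ has class $(0,0,2)$, so it is a sheaf of length two by
Lemma \ref{lem:sigma}. Thus the cone $T$ of $\varphi_R$ is a sheaf with finite
support, free of rank two over $R$.

Let $x$ be a point of the support. We have $\Ext^i(F,\sO_x)=0$ for $i\neq0,1$,
by Serre duality and because $\sO_x$ has phase $1$. So near $x$ the complex
$F_R$ has the form $E_1\to E_0$ as above, and $T$ is represented by the complex
\[
E_1\longrightarrow E_0\oplus E_0^*\longrightarrow E_1^*
\]
in degrees $-2,-1,0$. The first map is $u\mapsto(\delta u,b(u,\cdot))$. The
second is its adjoint for the symmetric hyperbolic form on $E_0\oplus E_0^*$.
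Since the middle term has odd degree, we obtain a perfect pairing
$T\otimes T\to\sO[2]$ which is skew.

By local duality, this induces a perfect alternating $R$-bilinear form on the
stalk $T_x$, for which all elements of $\sO_{S,x}$ are self-adjoint. In
particular $T_x$ has even rank, so $T=T_x$. A self-adjoint operator on a
symplectic module of rank two is a scalar. Hence $\sO_{S,x}$ acts on $T$ through
a homomorphism $\sO_{S,x}\to R$.
\end{proof}

\begin{prop}\label{prop:forms}
Let $F$ be semistable of class $v$, and let $\varphi$ be a nonzero skew form on
$F$.
\begin{enumerate}[$(1)$]
\item $\varphi$ is injective in $\sA$. It is an isomorphism if $e=0$, and its
cokernel is $\sO_x^{\oplus2}$ for some $x\in S$ if $e=1$.
\item Every skew form on $F$ is a multiple of $\varphi$.
\item $F$ does not fall under case {\rm(II)} of Lemma $\ref{lem:walls}$.
\end{enumerate}
\end{prop}

\begin{proof}
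(1) Let $N$ and $J$ be the kernel and the image of $\varphi$, and assume
$N\neq0$. Being subobjects of $F$ and $\mD F$, they have no factors of phase
$1$. So $0\to\mD J\to\mD F\to\mD N\to0$ is exact in $\sA$. By skewness, the
composite $F\to\mD F\to\mD N$ is zero. Thus $\varphi$ descends to an injective
skew form $J\to\mD J$. Write $w(J)=(r,c,s)$. The cokernel $T$ of $J\to\mD J$ has
class $(-2r,0,-2s)$. Hence $r\geq0$ by Lemma \ref{lem:sigma}, and
$\rho(J)=-\rho(T)/2\geq0$.

Since $J$ is a quotient of $F$ and a subobject of $\mD F$, its stable factors
satisfy $|\rho|\leq et$. The stable factors of $N$ satisfy $\rho\geq et\geq0$,
and their values of $\rho$ add up to $e-\rho(J)\leq e$. So Lemma \ref{lem:num}
applies to all factors of $N$ and $J$.

Suppose that one of these factors has odd rank. Then so does a second one, and
therefore $N$ and $J$ are both stable of odd rank with $c=L/2$. In particular
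$r>0$ and $T\neq0$. If $e=0$, then $\rho(J)=0$ and $Z_y(T)=0$, which is absurd.
If $e=1$, then $s\leq0$ by Lemma \ref{lem:sigma} and $s\in1/2+\mZ$ by
(\ref{eq:int}). So $\rho(J)=ry-s>1/2$, contradicting $\rho(J)\leq t(J)$.

Hence all factors have even rank. By Lemma \ref{lem:num} (3) we have
$-r=r(N)\geq0$. So $r=0$, and $T$ has finite length. By Lemma \ref{lem:parity},
$c(J)$ or $c(N)=L-c(J)$ is divisible by $2$. There are at most three factors in
all, so $J$ or $N$ is stable. This contradicts Lemma \ref{lem:num} (2).

Thus $\varphi$ is injective. Its cokernel has class $(0,0,2e)$, and Lemma
\ref{lem:cone} finishes the proof of (1).

(2) Let $\varphi'$ be a skew form independent of $\varphi$. If $e=0$, choose an
eigenvalue $\lambda$ of $\varphi^{-1}\varphi'$. Then $\varphi'-\lambda\varphi$
violates (1). If $e=1$, the pencil gives a morphism
$F\boxtimes\sO(-1)\to\mD F\boxtimes\sO$ on $S\times\mP^1$. By (1), its cone is a
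sheaf supported with multiplicity two on the graph of a morphism
$x\colon\mP^1\to S$. Comparing the components of $\ch_2$ in
$H^2(S)\otimes H^2(\mP^1)$, we get $L=2x_*[\mP^1]$. But $L$ is primitive.

(3) In case (II), let $G\subset F$ be a stable subobject of the same phase. A
nonzero morphism $G\to\mD G$ is an isomorphism. So $\varphi$ restricts to zero on
$G$, by Lemmas \ref{lem:parity} and \ref{lem:num} (2). Then $\varphi$ induces an
isomorphism $G\simeq\mD(F/G)$ of stable objects, and $L=2c(G)$. This is again
impossible.
\end{proof}

\subsection{Deformations of skew forms}

Let $(F,\varphi)$ be as in Proposition \ref{prop:forms}. The obstruction to
extending $\varphi$ to a first order deformation of $F$ is a linear map
$\Ext^1(F,F)\to\Ext^1(\wedge^2F,L[1])$. Let $W_\varphi$ be its kernel.

\begin{prop}\label{prop:isotropic}
We have $\dim W_\varphi\leq\frac12\dim\Ext^1(F,F)+e$.
\end{prop}

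\begin{proof}
Let $F_R$ be the tautological deformation of $F$ over $R=\mC\oplus W_\varphi^*$.
By definition, $\varphi$ extends to a skew form on $F_R$. Let $T$ be its cone.
Because of the shift in $\mD$, Lemma \ref{lem:trace} gives
\[
\gamma(T)=\gamma(\mD F_R)-\gamma(F_R)=-2\gamma(F_R).
\]
If $e=0$, then $T=0$. If $e=1$, then $\gamma(T)$ is pulled back from a tangent
plane of $S$, by Lemma \ref{lem:cone}. So $\gamma(F_R)$ has rank at most $2e$.

On the other hand, $\gamma(F_R)$ is the restriction to $W_\varphi$ of the Serre
duality pairing on $\Ext^1(F,F)$, which is nondegenerate. Its radical lies in
$W_\varphi^\perp$. Hence
$\dim W_\varphi-2e\leq\dim\Ext^1(F,F)-\dim W_\varphi$.
\end{proof}

\section{{\bf Birational geometry of the loci of skew forms}}\label{sec:flips}

\subsection{The loci $D_y$}

Let $M_y$ be the moduli space of $\sigma_y$-stable objects of class $v$. It is
smooth of dimension $2g$, and it is open in the projective moduli space for any
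generic $\sigma'$ near $\sigma_y$.

The complex $\RHom(\wedge^2F,L[1])$ has no cohomology in negative degrees, and
its $H^0$ has dimension at most one. \'Etale locally on $M_y$ it is therefore
represented by a complex of vector bundles $E^0\to E^1\to\cdots$ with $E^0$ of
rank at most one. We let $D_y\subset M_y$ be the closed subscheme where the first
differential drops rank. Its points are the objects $F$ with a nonzero skew form
$\varphi$. An infinitesimal deformation of $F$ lies in $D_y$ if and only if
$\varphi$ extends to it.

\begin{prop}\label{prop:D}
Suppose that $y$ is not a wall. Then $D_y$ is projective, and it does not change
while $y$ varies between consecutive walls. An irreducible closed subset of $D_y$
of dimension $g+e$ is a smooth connected component of the scheme $D_y$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:walls} and Proposition \ref{prop:forms} (3), a semistable
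object of class $v$ with a nonzero skew form is stable. So $D_y$ is locally
constant in $y$, and it is closed in the projective moduli space for $\sigma'$.
The Zariski tangent space of $D_y$ at $F$ is $W_\varphi$, which has dimension at
most $g+e$ by Proposition \ref{prop:isotropic}. This gives the last assertion.
\end{proof}

\subsection{Skew forms on a wall}

Fix a wall $y$. We write $M_\pm$ and $D_\pm$ for the spaces at $y\pm\varepsilon$,
where $\varepsilon>0$ is small. Let $B$ be the space of pairs $(Q,A)$ of
$\sigma_y$-stable objects as in case (I). By Lemma \ref{lem:num} (1), their
classes admit no strictly semistable objects. So $B$ is a finite disjoint union
of products of smooth projective moduli spaces. The numbers $r$, $s$ and
\[
m:=\dim\Ext^1(A,Q)=\dim\Ext^1(Q,A)=\frac d4+2rs+re=\frac d4+2r^2y
\]
are locally constant on $B$.

Above the wall, $Q$ has smaller phase than $A$, and below it the opposite holds.
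Thus the nonsplit extensions
\[
0\to Q\to F\to A\to0\qquad\text{and}\qquad 0\to A\to F\to Q\to0
\]
form $\mP^{m-1}$-bundles $P_+\subset M_+$ and $P_-\subset M_-$ over $B$,
respectively. Objects in case (II) are stable on neither side. Hence
\[
M_+\setminus P_+=M_y=M_-\setminus P_- .
\]
For $F\in P_+$, the subobject $Q$ extends to a first order deformation of $F$ if
and only if the class of the deformation is killed by
\begin{equation}\label{eq:normal}
\Ext^1(F,F)\longrightarrow\Ext^1(Q,A).
\end{equation}
It extends in at most one way, since $\Hom(Q,A)=0$. So $P_+$ is a smooth closed
subvariety of $M_+$, and (\ref{eq:normal}) embeds its normal space at $F$ into
$\Ext^1(Q,A)$. The same holds for $P_-$, with $Q$ and $A$ exchanged.

Now we apply Proposition \ref{prop:forms} to $Q\oplus A$. It shows that neither
$Q$ nor $A$ has a nonzero skew form, and that $\dim\Hom(Q,\mD A)\leq1$. It also
shows that a nonzero morphism
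\[
i\colon Q\longrightarrow\mD A
\]
is an isomorphism if $e=0$, and is injective with cokernel some $\sO_x$ if
$e=1$. Let $\Sigma\subset B$ be the closed subscheme where such an $i$ exists,
with the scheme structure defined as for $D_y$. At a point of $\Sigma$ we set
\begin{align*}
V_+&:=\ker\big(\Ext^1(A,Q)\to\Ext^1(\wedge^2A,L[1])\big),\\
V_-&:=\ker\big(\Ext^1(Q,A)\to\Ext^1(\wedge^2Q,L[1])\big),
\end{align*}
and $k_\pm:=\dim V_\pm$. The first map is composition with $i$, followed by the
projection of $\Ext^1(A,\mD A)$ to its skew part. The second is defined in the
same way from $\mD i\colon A\to\mD Q$.

\begin{prop}\label{prop:wall}
The scheme $\Sigma$ is smooth of dimension $g+1+e-m$, and
\begin{equation}\label{eq:k}
k_++k_-=m,\qquad k_--k_+=4r(y-y_*).
\end{equation}
In particular $V_\pm$ are vector bundles on $\Sigma$. Moreover
$D_\pm\cap P_\pm=\mP(V_\pm)$ as schemes.
\end{prop}

\begin{proof}
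We bound $k_+$, $k_-$ and $\dim\Sigma$ from below, and then bound their sum from
above by Proposition \ref{prop:isotropic}.

\vspace{5pt}
\noindent{\bf Step 1.} We describe the skew forms on an extension.

Let $Q\to F\to A$ be an extension with class $\epsilon\in\Ext^1(A,Q)$. Then
$\wedge^2F$ has a filtration with graded pieces $\wedge^2Q$, $Q\otimes A$ and
$\wedge^2A$. The complexes $\RHom(\wedge^2Q,L[1])$ and $\RHom(\wedge^2A,L[1])$
have no cohomology in degrees $\leq0$. Therefore
\begin{equation}\label{eq:formsF}
\Hom(\wedge^2F,L[1])=\ker\big(\Hom(Q,\mD A)\to\Ext^1(\wedge^2A,L[1])\big).
\end{equation}
Up to a nonzero constant, the connecting map here sends $i$ to the skew part of
$i\circ\epsilon$. This computation is valid for families of extensions over a
local Artin ring, and also with $Q$ and $A$ exchanged.

\vspace{5pt}
\noindent{\bf Step 2.} We compute $h(G):=\dim\Ext^1(\wedge^2G,L[1])$ for
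$G=Q,A$.

We have $\Hom(\mD G,G)=0$, because $G$ and $\mD G$ are non-isomorphic stable
objects and the phase of $G$ is at most $1/2$. By Serre duality,
$\RHom(\wedge^2G,L[1])$ is thus concentrated in degree one, and
$h(G)=\chi(\wedge^2G\otimes L^{-1})$. Recall that
$\ch(\wedge^2G)=\frac12(\ch(G)^2-\sum_j2^j\ch_j(G))$. For $G$ of class
$(r',c',s')$, the Riemann--Roch theorem now gives
$h(G)=\frac12c'^2+r's'-2s'+r'$. Hence
\begin{equation}\label{eq:h}
\begin{aligned}
h(A)+h(Q)&=m+2e,\\
h(A)-h(Q)&=4s-2r+e(r+2)=4r(y-y_*).
\end{aligned}
\end{equation}

\vspace{5pt}
\noindent{\bf Step 3.} We show that $k_+\geq m-h(A)+e$ and $k_-\geq m-h(Q)+e$.

This is clear for $e=0$. For $e=1$ we must show that the maps defining $V_\pm$
are not surjective. The two cases are symmetric, and we treat $V_+$. Let
$n\colon\mD A\to\sO_x$ be the cokernel of $i$. Since $\mD\sO_x\simeq\sO_x[-1]$,
dualizing gives an exact triangle
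\[
A\xrightarrow{\mD i}\mD Q\longrightarrow\sO_x\xrightarrow{\ \partial\ }A[1],
\qquad \partial=\pm\mD n[1].
\]
Put
\[
\psi:=\partial\circ n\in\Ext^1(\mD A,A)=H^0(S,A\otimes A\otimes L^{-1}).
\]
Then $\psi\neq0$, since otherwise $n$ would lift to an element of
$\Hom(\mD A,\mD Q)=0$.

The element $\psi$ is the image under $\mD n\otimes\mD n$ of a generator of
\[
H^0(\sO_x[-1]\otimes\sO_x[-1])=\mathrm{Tor}_2(\sO_x,\sO_x).
\]
The transposition of $\sO_x\otimes\sO_x$ acts by $-1$ on $\mathrm{Tor}_1$, hence
by $+1$ on $\mathrm{Tor}_2=\wedge^2\mathrm{Tor}_1$. The shifts contribute a
further sign. So $\psi$ lies in $H^0(\wedge^2A\otimes L^{-1})$, which is the
Serre dual of $\Ext^1(\wedge^2A,L[1])$. Since $n\circ i=0$, this nonzero
functional vanishes on the image of $\Ext^1(A,Q)$.

\vspace{5pt}
\noindent{\bf Step 4.} We show that $\dim\Sigma\geq g+1+e-m$ at each point.

The moduli space $M_A$ of $A$ has dimension $d/4-2r(s+e)+2$. If $e=0$, this
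equals $g+1-m$, and $\Sigma$ consists of the pairs $(\mD A,A)$.

Let $e=1$. On $M_A\times S$, the complex $\RHom(\mD A,\sO_x)$ has amplitude
$[0,1]$ and Euler characteristic $r$. So the space of triples $(A,x,[n])$ with
$[n]\in\mP(\Hom(\mD A,\sO_x))$ has dimension at least
\[
\dim M_A+2+(r-1)=g+2-m
\]
at each point. Consider the open subset where the kernel $Q$ of $n$ is stable. By
the uniqueness of $i$, it maps bijectively onto $\Sigma$.

\vspace{5pt}
\noindent{\bf Step 5.} We finish the proof.

Let $z=(Q,A)\in\Sigma$, and let $\varphi$ be the skew form on $F_0=Q\oplus A$
given by $i$. The space
\[
\Ext^1(F_0,F_0)=T_zB\oplus\Ext^1(A,Q)\oplus\Ext^1(Q,A)
\]
has dimension $v^2+4=2g+2$. Its subspace $W_\varphi$ contains $T_z\Sigma$, and by
Step 1 it contains $V_+$ and $V_-$. Proposition \ref{prop:isotropic} gives
\[
\dim T_z\Sigma+k_++k_-\leq g+1+e .
\]
On the other hand, $k_++k_-\geq m$ by Step 3 and (\ref{eq:h}). Comparing with
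Step 4, we see that all our inequalities are equalities. This proves that
$\Sigma$ is smooth of the stated dimension, and (\ref{eq:k}) follows from
(\ref{eq:h}). Finally, (\ref{eq:formsF}) over local Artin rings says that
$D_\pm\cap P_\pm=\mP(V_\pm)$ as schemes.
\end{proof}

\subsection{The flips}

\begin{prop}\label{prop:flip}
Let $Y_+$ be a smooth connected component of $D_+$ of dimension $g+e$. Then
$Y_+\not\subset P_+$, and the strict transform $Y_-$ of $Y_+$ in $M_-$ is a smooth
connected component of $D_-$. Let $\Sigma_0$ be the image of $Y_+\cap P_+$ in
$\Sigma$. It is a union of components of $\Sigma$, and $Y_+\dashrightarrow Y_-$
is a standard flip with centers $\mP(V_\pm|_{\Sigma_0})$. Its type satisfies
$k_+<k_-$.
\end{prop}

\begin{proof}
By Proposition \ref{prop:wall}, $Y_+\cap P_+$ is open and closed in $\mP(V_+)$.
So it equals $\mP(V_+|_{\Sigma_0})$ for a union $\Sigma_0$ of components on which
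$k_+\geq1$. Its codimension in $Y_+$ is
\[
(g+e)-(g+1+e-m)-(k_+-1)=k_-,
\]
and $k_->k_+$ by (\ref{eq:k}). The intersection is scheme-theoretic, so the
blow-up $\widetilde Y$ of $Y_+$ along it is a closed subvariety of the blow-up
$\widetilde M$ of $M_+$ along $P_+$.

On the exceptional divisor of $\widetilde M$, the pull-back of the universal
family maps to the family of quotients $A$. We take the elementary modification
along this map, that is, the cone shifted by $[-1]$, as in \cite{Th,AB}. At the
point given by a normal vector $\xi$ at $F\in P_+$, the modified family is an
extension of $Q$ by $A$. Up to a scalar, its class is the image of $\xi$ under
(\ref{eq:normal}), so it does not split. We obtain a morphism
$\widetilde M\to M_-$ which embeds each exceptional fiber linearly into the
corresponding space $\mP(\Ext^1(Q,A))$.

The image $Y_-$ of $\widetilde Y$ lies in the closed subset $D_-$ and has
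dimension $g+e$. By Proposition \ref{prop:D}, it is a smooth connected component
of $D_-$. An exceptional fiber $\mP^{k_--1}$ of $\widetilde Y\to Y_+$ maps into
the corresponding fiber of $D_-\cap P_-=\mP(V_-)$, hence isomorphically onto it.
Thus $Y_-\cap P_-=\mP(V_-|_{\Sigma_0})$, the exceptional divisor of
$\widetilde Y$ is $\mP(V_+)\times_{\Sigma_0}\mP(V_-)$, and $\widetilde Y$ maps
bijectively onto the graph of $Y_+\dashrightarrow Y_-$.

The same argument applies to the blow-up of $Y_-$ along $\mP(V_-|_{\Sigma_0})$,
which has codimension $k_+$. So both blow-ups are the normalization of the graph,
and they coincide.
\end{proof}

\section{{\bf Proof of Theorem \ref{thm:main} (1)}}\label{sec:proof}

By Proposition \ref{prop:low}, only the case $d\geq10$ remains.

\subsection{Construction of the host}

Put
\[
y_0:=1+\frac d8-\frac e2,\qquad y_1:=y_0-1>y_* .
\]
By (\ref{eq:wallbound}), a wall with $r=1$ is congruent to $y_0$ modulo $\mZ$, and
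a wall with $r\geq3$ satisfies $y\leq(d+8)/72<y_1$. So there is no wall strictly
between $y_1$ and $y_0$, and only $r=1$ occurs at these two values.

At $y_0$, Lemma \ref{lem:ideal} shows that $\mD A=L$, that is, $A=\sO_S[1]$. It
also shows that $Q=L$ if $e=0$, and $Q=\sI_x\otimes L$ with $x\in S$ if $e=1$.
Here $m=g+1-e=4(y_0-y_*)$, so $k_+=0$ and $k_-=m$ by (\ref{eq:k}). Since
$\Sigma=B$, the whole of $P_-$ lies in $D_-$. It is $\mP^g$ if $e=0$, and a
$\mP^{g-1}$-bundle over $S$ if $e=1$. By Proposition \ref{prop:D} it is a smooth
connected component of $D_-$, which we call $Y_0$.

Let $y_1>\dots>y_N$ be the walls between $y_*$ and $y_0$. Proposition
\ref{prop:flip} yields standard flips, some possibly with empty center,
\[
Y_0\dashrightarrow Y_1\dashrightarrow\cdots\dashrightarrow Y_N .
\]
Since $y_*$ is not a wall, $Y_N$ is a component of $D_{y_*}$.

If $e=0$, we put $X_j:=Y_j$. If $e=1$, the support of the cokernel of the skew
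form defines morphisms $Y_j\to S$. They are compatible with the flips, and on
the centers they factor through the bases $\Sigma_0$. Choose $x\in S$ so general
that all $Y_j$ and all $\Sigma_0$ are smooth over a neighborhood of $x$, and let
$X_j$ be the fiber of $Y_j$ over $x$. The blow-ups then commute with passing to
this fiber. In both cases we obtain standard flips of smooth connected
projective varieties
\[
\mP^{g-e}=X_0\dashrightarrow X_1\dashrightarrow\cdots\dashrightarrow X_N,
\]
whose types satisfy $k_+<k_-$. The variety $X_N$ is rational of dimension $g-e$.
We will show that it is a Fano host of $S$.

\subsection{The embedding of $\sD^b(S)$}

At $y_1$, Lemma \ref{lem:ideal} gives $Q=\sI_\xi\otimes L$ with $\xi$ of length
$1+e$, and $\mD A=\sI_z\otimes L$ with $z\in S$. So
$\Sigma=\{(\xi,z)\mid z\in\xi\}$. If $e=0$, this is $S$. If $e=1$, it is the
blow-up of $S\times S$ along the diagonal, and its fiber over $x$ is the blow-up
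of $S$ at $x$. We write $S'$ for $S$ in the first case and for this fiber in the
second. We have $m=d/2-e$ and $4(y_1-y_*)=m-2$, so $k_+=1$.

Let us check that $\Sigma_0$ is not empty. Write $Q_0$ for $L$ if $e=0$ and for
$\sI_x\otimes L$ if $e=1$. The points of $X_0$ are the extensions $F$ with a
nonzero class in
\[
\Ext^1(Q_0,\sO_S[1])=H^0(Q_0)^* .
\]
Take for this class the evaluation at a general point $z$. It restricts to zero
on $Q=\sI_zQ_0$, so the inclusion $Q\to Q_0$ lifts to a nonzero morphism
$Q\to F$. At $y_1$ these objects have the same phase, and they are not
isomorphic. Hence $F$ is not $\sigma_{y_1}$-stable, and $F\in P_+$.

Since $\Sigma$ is connected, $\Sigma_0=\Sigma$. Thus $X_1$ is the blow-up of
$\mP^{g-e}$ along the surface $S'$, which has codimension $g-e-2\geq2$. Theorem
\ref{thm:BO} gives fully faithful functors
\[
\sD^b(S)\to\sD^b(S')\to\sD^b(X_1)\to\cdots\to\sD^b(X_N).
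\]

\subsection{Ampleness of the anticanonical class}

Define a linear function on classes by
\[
\kappa:=4(\rho_{y_*}-e\,t).
\]
It vanishes on $v$, and it is a positive multiple of
$\mathrm{Im}\,(-Z_{y_*}(\cdot)/Z_{y_*}(v))$. Let $\ell$ denote the restriction of
$\ell(\kappa)$ to any of the $X_j$.

\begin{lem}\label{lem:K}
On each $X_j$, the class $K_{X_j}+\ell$ is numerically trivial.
\end{lem}

\begin{proof}
Consider a line in a fiber of $\mP(V_-)$ at a wall $y$. It carries a family
$\sF$ which is an extension of $Q\boxtimes\sO$ by $A\boxtimes\sO(1)$. The class
of $R\mathrm{pr}_{S*}\sF$ is $v+w(A)$. So the degree of $\ell$ on this line is
\[
\kappa(w(A))=4\Big(-ry_*+s+\frac e2\Big)=4r(y-y_*)=k_--k_+ .
\]
At $y_0$ this equals $g+1-e$, which proves the claim for $X_0=\mP^{g-e}$.

For the induction step, let $p\colon\widetilde X\to X_{j-1}$ and
$q\colon\widetilde X\to X_j$ be the common blow-up. Then
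\[
q^*(K_{X_j}+\ell)-p^*(K_{X_{j-1}}+\ell)
\]
is a linear combination of the exceptional divisors, which are disjoint. A line
in a fiber of $p$ has degree $-1$ on the exceptional divisor containing it, and
$q$ maps it isomorphically onto a line in a fiber of $\mP(V_-)$. By the
description of the normal bundle in Section \ref{sec:general}, $K_{X_j}$ has
degree $k_+-k_-$ on that line. So $K_{X_j}+\ell$ has degree zero on it, and all
coefficients of the linear combination vanish.
\end{proof}

The objects parameterized by $X_N$ are $\sigma_{y_*}$-stable. For every generic
$\sigma'$ near $\sigma_{y_*}$, with central charge $Z'$, the variety $X_N$ is
therefore a closed subvariety of the moduli space of $\sigma'$-stable objects. By
Theorem \ref{thm:BM} (3), the function $\mathrm{Im}\,(-Z'(\cdot)/Z'(v))$ defines
an ample class on $X_N$.

Among the linear functions vanishing on $v$, these functions are dense in a
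neighborhood of $\mathrm{Im}\,(-Z_{y_*}(\cdot)/Z_{y_*}(v))$. So $\kappa$ is a
positive linear combination of finitely many of them, and $\ell$ is ample on
$X_N$. By Lemma \ref{lem:K}, $X_N$ is a Fano variety. This completes the proof
of Theorem \ref{thm:main} (1). \hfill$\square$

\begin{rem}
For $d=12$, the only walls are $y_0=2$ and $y_1=1$. The host is then the blow-up
of $\mP^6$ along the projection of $S\subset\mP^7$ from a general point of $S$.
\end{rem}

\appendix

\section{{\bf Finiteness of the remaining Picard lattices}}\label{app}

\subsection{Vectors of square two}

By a {\it root} of an even lattice we mean a vector of square $-2$.

\begin{prop}\label{prop:lattice}
Fix $n\geq0$. Up to isometry, there are only finitely many even lattices
$\Lambda$ of signature $(1,n)$ which contain a vector of square $2$, and in which
every such vector is orthogonal to a root. For $n\leq1$, the only possibilities
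are $U$ and $\langle2\rangle\oplus\langle-2\rangle$.
\end{prop}

\begin{proof}
Such a lattice contains $\langle2\rangle\oplus\langle-2\rangle$, whose only
proper even overlattice of finite index is $U$. This settles $n\leq1$.

Let $n\geq2$. Take $h\in\Lambda$ with $h^2=2$, and put $\Gamma:=h^\perp$ and
$\delta:=|\det\Gamma|$. Then $|\det\Lambda|\leq2\delta$. There are finitely many
lattices of given rank and determinant, so it suffices to bound $\delta$.

Let $G:=\mathrm{SO}(\Gamma\otimes\mQ)$, acting on $\Lambda\otimes\mQ$ and fixing
$h$. Let $\mA_f$ be the ring of finite adeles, and give the compact space
$G(\mQ)\backslash G(\mA_f)$ its invariant probability measure. For
$a\in G(\mA_f)$, the lattice $a\Lambda$ contains $h$, with orthogonal complement
$a\Gamma$. Below, the implied constants depend only on $n$ and on
$\varepsilon>0$.

\vspace{5pt}
\noindent{\bf Step 1.} The set of $a$ such that $a\Gamma$ has a root has measure
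$\ll\delta^{-1/2+\varepsilon}$.

Put $q(x):=-x^2/2$. By Siegel's formula \cite[Ch.~6]{Ki}, the average number of
roots of $a\Gamma$ is
\[
c_n\,\delta^{-1/2}\prod_p\alpha_p,\qquad
\alpha_p=\lim_{k\to\infty}p^k\,
\mathrm{vol}\{x\in\Gamma\otimes\mZ_p\mid q(x)\equiv1\bmod p^k\},
\]
where $c_n$ depends only on $n$ and $\Gamma\otimes\mZ_p$ has volume one. Scaling
$x$ shows that the volume is unchanged when $1$ is replaced by the square of a
unit. Such squares make up at least one eighth of the residues modulo $p^k$. So
$\alpha_p\leq8$ for all $p$, and
$\prod_{p\mid2\delta}\alpha_p\ll\delta^\varepsilon$.

For $p\nmid2\delta$, we have $\alpha_p=1-\chi(p)p^{-n/2}$ if $n$ is even, and
$\alpha_p=1+\chi(p)p^{-(n-1)/2}$ if $n$ is odd. Here $\chi$ is a real character
modulo $8\delta$, which is not principal for $n=2,3$ because $q$ is definite. The
product over these primes is bounded if $n\geq4$. It is at most
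$L(1,\chi)\ll\delta^\varepsilon$ if $n=3$. If $n=2$, it equals $L(1,\chi)^{-1}$,
which is $\ll\delta^\varepsilon$ by Siegel's lower bound. This proves the claim.

\vspace{5pt}
\noindent{\bf Step 2.} The set of $a$ such that $a\Lambda\simeq\Lambda$ has
measure $\gg\delta^{-\varepsilon}$.

Let $\vartheta$ be the spinor norm, and let $H\subset G(\mA_f)$ be the stabilizer
of $\Lambda$. For $p\nmid2\delta$, the lattice $\Gamma\otimes\mZ_p$ is a
unimodular orthogonal summand of $\Lambda\otimes\mZ_p$ of rank at least two, so
$\vartheta(H)$ contains $\mZ_p^\times$ \cite[92:5]{OM}. Hence the group
\[
\mA_f^\times/\mQ^\times\vartheta(H)(\mA_f^\times)^2
\]
is a quotient of $\prod_{p\mid2\delta}\mZ_p^\times/(\mZ_p^\times)^2$, and has
order $\ll\delta^\varepsilon$.

The kernel of the homomorphism from $G(\mA_f)$ to this group contains $G(\mQ)$,
so its image in $G(\mQ)\backslash G(\mA_f)$ has measure
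$\gg\delta^{-\varepsilon}$. For $a$ in the kernel, $a\Lambda$ lies in the spinor
genus of $\Lambda$ \cite[\S102]{OM}. As $\Lambda$ is indefinite of rank at least
three, Eichler's theorem \cite[104:5]{OM} gives $a\Lambda\simeq\Lambda$.

\vspace{5pt}
If $\delta$ is large, the two steps provide $a$ such that
$a\Lambda\simeq\Lambda$ and $a\Gamma$ has no root. Then $\Lambda$ has a vector of
square $2$ which is orthogonal to no root, contrary to the assumption.
\end{proof}

\subsection{Proofs of Theorem \ref{thm:main} (2) and Corollary \ref{cor:main}}

A class of square $2$ in $\Pic S$ which is orthogonal to no root becomes ample
after a change of sign and reflections. So, if $S$ is not covered by Theorem
\ref{thm:main} (1), then $\Pic S$ is one of the lattices of Proposition
\ref{prop:lattice} with $n\leq19$. This proves Theorem \ref{thm:main} (2).

Each of these lattices contains a root, so $S$ contains a smooth rational curve.
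This gives Corollary \ref{cor:main} (1). Part (2) is the case $n=1$ of
Proposition \ref{prop:lattice}. Finally, a K3 surface of Picard number twenty is
determined by its oriented transcendental lattice, by the Torelli theorem. This
lattice is definite of rank two, with determinant $|\det\Pic S|$. So each Picard
lattice belongs to only finitely many such surfaces, and part (3) follows.
\hfill$\square$

\end{document}
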